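# THE FUNDAMENTAL DOMAIN CONTAINS A FIXED FRACTION OF THE GRIBOV REGION

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

When the volume of a non-Abelian gauge theory is increased, the low-lying wave functionals leave the neighbourhood of the vacuum and begin to probe the global shape of the space of gauge orbits. To follow them one needs coordinates on that space. A linear gauge condition does not supply these [1,2], but minimising the $L^2$ norm of the vector potential along each orbit does, up to identifications on a boundary [3,4,5]. The local minima form the Gribov region $\Omega$ and the absolute minima form the fundamental domain $\Lambda$. Membership of $\Omega$ is a linear eigenvalue problem. Membership of $\Lambda$ is a non-convex problem, similar to finding the ground state of a spin glass.

The starting point of this paper is the account given by van Baal [6]. With van den Heuvel [7] he introduced, for SU(2), a second linearly defined region $\tilde\Lambda$, with $\tilde\Lambda\subset\Lambda\subset\Omega$. These regions were studied for the lowest modes on the three-torus and the three-sphere [6,7,8]. It is known that $\Lambda$ reaches the Gribov horizon at special points [7,9,10], and later work has measured the position of a field relative to the horizon [11,12]; see ref. [13] for reviews. As far as we know, none of this limits how far *inside* the horizon the boundary of $\Lambda$ can lie in a general direction.

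We will answer that question. Let $C_{\rm ad}$ be the adjoint Casimir of the gauge group $G$, and $C_{\min}$ the smallest Casimir of a non-trivial irreducible representation. *On every closed Riemannian manifold, in any dimension and at any volume,*

$$\lambda\,\Omega\subset\Lambda\subset\Omega,\qquad \lambda=\max\Big(\frac12,\ \frac{C_{\rm ad}}{4C_{\min}}\Big). \tag{1}$$

*For every compact connected simple group, no larger constant has this property.* One has $\lambda=2/3$ for SU(2) and $\lambda=9/16$ for SU(3). The constant is attained on the group manifold. For simply connected $G$ it is also approached on every closed manifold of dimension at least three, by varying the metric.

Two further results follow. For SU($N$), the norm of any copy inside the horizon is at most $N^2-1$ times the absolute minimum, and this factor is optimal. For the lowest modes on the sphere $S^d$, the constant $\lambda$ can be replaced by $(d-1)/d$, whatever the group.

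The method is to sum a second variation over a well-chosen family of directions. This idea comes from the proofs of instability of harmonic maps by Xin and Leung [14] and by Howard and Wei and Ohnita [15]. It is also used in synchronisation problems [16]. The harmonic map results concern, in our language, copies of the vacuum, and their SU($N$) and Sp($n$) cases will reappear as a consequence of eq. (1).

## LOCAL AND ABSOLUTE MINIMA

Let $M$ be a closed connected Riemannian manifold of dimension $d$. Let $G$ be compact and connected, with simple Lie algebra $\mathfrak g$, invariant inner product $(\,,)$ and orthonormal basis $e_a$. Vector potentials are smooth $\mathfrak g$-valued one-forms. Gauge transformations are smooth maps $g:M\to G$ of any homotopy class. The symbols $\langle\,,\rangle$ and $\|\cdot\|$ refer to $L^2$, and $\partial^2$ is the Laplacian.

With $\omega=dg\,g^{-1}$ one has ${}^gA=g^{-1}(A+\omega)g$, so that

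$$\|{}^gA\|^2-\|A\|^2=\|\omega\|^2+2\langle A,\omega\rangle. \tag{2}$$

For $g=\exp X$ we have $\omega=dX+\frac12[X,dX]+\dots$. The first-order term in eq. (2) vanishes when $A$ is transverse, and the second-order term is

$$\|dX\|^2+\langle A,[X,dX]\rangle=\langle X,FP(A)X\rangle,\qquad FP(A)=-\partial^2-{\rm ad}(A_i)\partial_i. \tag{3}$$

Among transverse fields, $\Omega$ is defined by $FP(A)\ge0$, and $\Lambda$ by the condition that eq. (2) be non-negative for all $g$. Both sets are convex and contain the origin, and $\Lambda\subset\Omega$. Their boundaries will be understood along rays from the origin.

Following refs. [6,7], we associate to a non-trivial irreducible unitary representation $R$ of $G$ the hermitian operator

$$FP_R(A)=-\partial^2-2R(A_i)\partial_i, \tag{4}$$

and let $\tilde\Lambda_R$ be the set of transverse $A$ for which it is non-negative. Define $I_R>0$ by $-{\rm tr}\,R(X)R(Y)=I_R(X,Y)$. Applying $FP_R(A)$ to the columns of the matrix $R(g)$ and using $dR(g)=R(\omega)R(g)$ gives

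$$\langle R(g),FP_R(A)R(g)\rangle=I_R\big(\|\omega\|^2+2\langle A,\omega\rangle\big). \tag{5}$$

Hence $\tilde\Lambda_R\subset\Lambda$. For the defining representation $f$ of SU($N$) or Sp($n$) we write $\tilde\Lambda$; for SU(2) this is the region of refs. [6,7].

Because of the factor 2 in eq. (4), the adjoint representation gives $FP_{\rm ad}(A/2)=FP(A)$. This already shows that $\frac12\Omega\subset\Lambda$.

To do better we turn a wave function in the representation $R$ into a family of ghost wave functions. Let $\sum_aR(e_a)^2=-C_R$, and for $\psi:M\to V_R$ put

$$\phi=\sum_a e_a\otimes R(e_a)\psi .$$

The operator $FP(A)$ acts on the first factor. The kinetic term is $\|d\phi\|^2=C_R\|d\psi\|^2$. Since $R(e_a)$ is anti-hermitian, the term linear in $A$ is

$$-\langle\phi,{\rm ad}(A_i)\partial_i\phi\rangle=\Big\langle\psi,\sum_{a,b}(e_a,[A_i,e_b])\,R(e_a)R(e_b)\,\partial_i\psi\Big\rangle .$$

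The coefficient is antisymmetric in $a$ and $b$, so the sum equals $\frac12\sum_bR([[A_i,e_b],e_b])=-\frac12C_{\rm ad}R(A_i)$. We arrive at the identity

$$\langle\phi,FP(A)\phi\rangle=C_R\,\Big\langle\psi,FP_R\Big(\frac{C_{\rm ad}}{4C_R}A\Big)\psi\Big\rangle. \tag{6}$$

For $A\in\Omega$ the left side is non-negative for every $\psi$. Therefore $(C_{\rm ad}/4C_R)\,\Omega\subset\tilde\Lambda_R\subset\Lambda$. Choosing $R$ with the smallest Casimir completes the proof of the inclusions in eq. (1).

The values for the simply connected groups follow from the standard Casimirs [17] and are listed in table 1. We will see in the next section that $\lambda=1/2$ for all other groups.

*Table 1. The constant $\lambda$.*

| $G$ | $C_{\rm ad}$ | $C_{\min}$ | $\lambda$ |
|---|---|---|---|
| SU($N$) | $N$ | $(N^2-1)/2N$ | $N^2/[2(N^2-1)]$ |
| Sp($n$) | $n+1$ | $(2n+1)/4$ | $(n+1)/(2n+1)$ |
| Spin($N$), $N\ge7$ | $N-2$ | $\min\{(N-1)/2,\ N(N-1)/16\}$ | $1/2$ |
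| $G_2,F_4,E_6,E_7,E_8$ | $4,9,12,18,30$ | $2,6,\frac{26}3,\frac{57}4,30$ | $1/2$ |

For SU($N$) and Sp($n$) we have in fact closed the chain of inclusions of ref. [6]:

$$\lambda\,\Omega\subset\tilde\Lambda\subset\Lambda\subset\Omega . \tag{7}$$

The result can be made quantitative. Let $\rho(A)$ be the smallest $\rho\geq 0$ for which $FP(A)\ge(1-\rho)(-\partial^2)$. Then $\Omega$ is the set $\rho\le1$, and $-\rho(A)$ is the bottom of the spectrum of the Birman–Schwinger operator studied in ref. [12]. For any $r>\rho(A)$ the field $\lambda A/r$ lies in $\Lambda$, which means that $2\langle A,\omega\rangle\ge-(r/\lambda)\|\omega\|^2$. Thus *for every transverse $A$ and every $g$,*

$$\|{}^gA\|^2-\|A\|^2\ \ge\ \Big(1-\frac{\rho(A)}{\lambda}\Big)\|dg\,g^{-1}\|^2 . \tag{8}$$

If $\rho(A)<\lambda$, the field is the only absolute minimum on its orbit, up to constant gauge transformations.

Next let $A$ and $A'$ be transverse copies, related by a non-constant $g$. Adding eq. (8) to the same inequality for $A'$ and $g^{-1}$ gives

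$$\rho(A)+\rho(A')\ge2\lambda. \tag{9}$$

For SU($N$) and Sp($n$), where $2\lambda>1$, the choice $A'=0$ shows that all non-trivial copies of the vacuum lie outside $\Omega$. This is the known absence of non-constant stable harmonic maps into these groups [15].

Finally, take any $A\in\Omega$ and use $\|\omega\|\le\|A\|+\|{}^gA\|$ in eq. (8). One finds

$$\|A\|-\|{}^gA\|\le(\lambda^{-1}-1)\big(\|A\|+\|{}^gA\|\big),$$

that is, $\|{}^gA\|\ge(2\lambda-1)\|A\|$. *Every $A\in\Omega$ therefore satisfies*

$$\|A\|\le(N^2-1)\inf_g\|{}^gA\|\quad\text{for SU}(N),\qquad \|A\|\le(2n+1)\inf_g\|{}^gA\|\quad\text{for Sp}(n). \tag{10}$$

For SU(2) the factor 3 in eq. (10) holds on any finite lattice as well. Write the links as unit quaternions $U_{xy}=u_0+\vec u$, and put $\mathcal N(U)^2=\sum|1-U_{xy}|^2$. Under $U_{xy}\to\bar g_xU_{xy}g_y$, with $h=g_y\bar g_x=h_0+\vec h$, one has

$$\mathcal N({}^gU)^2-\mathcal N(U)^2=2\sum\big[u_0(1-h_0)+\vec u\cdot\vec h\,\big].$$

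At a local minimum the second variation $\sum[u_0|X_y-X_x|^2+2\vec u\cdot(X_x\times X_y)]$ is non-negative. Insert $X={\rm Im}(gq)$ and sum over an orthonormal basis $q$ of the quaternions. The sum does not depend on the basis, so on each link we may use $\bar g_x\{1,i,j,k\}$. The result is $\sum[6u_0(1-h_0)+4\vec u\cdot\vec h\,]\ge0$. Since $u_0\le1$,

$$\mathcal N({}^gU)^2-\mathcal N(U)^2\ge-\sum u_0(1-h_0)\ge-\tfrac12\sum|1-h|^2\ge-\tfrac12\big(\mathcal N(U)+\mathcal N({}^gU)\big)^2 .$$

The last step uses $|1-h|\le|1-U|+|1-{}^gU|$ on each link. Hence $\mathcal N(U)\le3\,\mathcal N({}^gU)$.

## GAUGE FIELDS ON THE TORUS AND ON THE GROUP MANIFOLD

We now show that $\lambda$ cannot be increased. The simplest case is a group that is not simply connected. On the torus this amounts to admitting twisted gauge transformations.

Take a flat torus of unit side. Let $H$ be a shortest element of the Cartan algebra for which $\exp(x_1H)$ is a closed non-contractible loop in $G$. Subtracting $2\pi$ times a coroot does not change the homotopy class, so it cannot shorten $H$. This gives $|\alpha(H)|\le2\pi$ for every root $\alpha$.

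For $A=-H\,dx_1$ the eigenvalues of $FP(A)$ are $p^2$ and $p^2\pm p_1\alpha(H)$, with $p\in2\pi\mathbb Z^d$. They are non-negative, so $A\in\Omega$. For the field $sA$ and $g=\exp(x_1H)$, eq. (2) equals $(1-2s)|H|^2$, which is negative for $s>1/2$. So for these groups $\lambda=1/2$, and it is attained on the torus. For SO(3) this is the ratio of the two cubes $|C_k|\le\pi$ and $|C_k|\le2\pi$ of ref. [6].

Abelian fields also show that the outer inclusion in eq. (7) is sharp on every $M$, in line with refs. [9,10]. Take $A=a\,i\tau_3$ in the upper $2\times2$ block, with $a\neq0$ a real transverse one-form. Apart from free Laplacians, $FP_f(A)$ consists of the two blocks $-\partial^2\mp2i\,a_i\partial_i$, and both of these occur in $FP(A)$. Along this ray $\tilde\Lambda$, $\Lambda$ and $\Omega$ coincide. The ray does meet the horizon, because $i\,a_i\partial_i$ is non-zero and changes sign under complex conjugation.

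For a general group we take $M=G$ with its bi-invariant metric, and

$$A=-\frac u2\,\theta,\qquad\theta=dx\,x^{-1}. \tag{11}$$

The frame dual to $\theta$ is $\partial_aF(x)=\frac d{dt}F(e^{te_a}x)|_{t=0}$. It is divergence free, so $A$ is transverse. For $g(x)=x$, eq. (2) equals $(1-u)\|\theta\|^2$. Hence $A\notin\Lambda$ when $u>1$.

The operators $L_a=-\partial_a$ generate the left regular representation, and

$$FP(A)=-\sum_aL_a^2-\frac u2\sum_a{\rm ad}(e_a)L_a .$$

Decompose the functions on $G$ into irreducible representations $R$, and decompose $R\otimes{\rm ad}$ into irreducible representations $R'$. The eigenvalues are

$$\Big(1-\frac u4\Big)C_R+\frac u4\,\big(C_{R'}-C_{\rm ad}\big). \tag{12}$$

Put $u=1/\lambda$, so that $u\le2$ and $u\le4C_{\min}/C_{\rm ad}$. There are three cases.

- If $R$ is trivial, then $R'={\rm ad}$ and the eigenvalue vanishes.
- If $R'$ is trivial, then $R={\rm ad}$ and the eigenvalue is $(1-u/2)C_{\rm ad}\ge0$.
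- Otherwise the eigenvalue is at least $C_{\min}-uC_{\rm ad}/4\ge0$.

We conclude that

$$A_*=-\frac{\theta}{2\lambda}\in\Omega,\qquad sA_*\notin\Lambda\quad\text{for } s>\lambda. \tag{13}$$

*The constant in eq. (1) is therefore optimal for every $G$.* The transformation $g(x)=x$ multiplies the norm of $A_*$ by $2\lambda-1$, so the factors in eq. (10) are optimal too. At $u=2$, eq. (12) reduces to Smith's stability criterion for the identity map [18].

## GAUGE FIELDS ON THE SPHERE

On the unit sphere $S^d\subset\mathbb R^{d+1}$, $d\ge3$, the lowest transverse modes are

$$A=\beta_{\mu\nu}\,x^\mu dx^\nu,\qquad\beta_{\mu\nu}=-\beta_{\nu\mu}\in\mathfrak g. \tag{14}$$

For $d=3$ and SU(2) this is the 18 dimensional $(c,d)$ space of ref. [6]. Here we allow any $G$. For $Y_\mu\in\mathfrak g$, define $b(Y)=(\beta_{\mu\nu},[Y_\mu,Y_\nu])$.

Inserting $X=Y_\mu x^\mu$ in eq. (3) shows that $A\in\Omega$ requires

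$$d\,|Y|^2+b(Y)\ge0\qquad\text{for all }Y. \tag{15}$$

This condition is also sufficient. The components of $A$ are Killing fields, so $FP(A)$ preserves each space of spherical harmonics. Let $X$ be a homogeneous harmonic polynomial of degree $k\ge1$, and integrate eq. (15) with $Y_\mu=\partial_\mu X$ over the unit ball. By the divergence theorem,

$$dk\,\|X\|^2+\langle A,[X,dX]\rangle\ge0$$

on the sphere. Since $\|dX\|^2=k(k+d-1)\|X\|^2\ge dk\,\|X\|^2$, eq. (3) is non-negative.

The same algebraic condition controls finite gauge transformations. The argument is modelled on Lin's proof that $x/|x|$ minimises the Dirichlet energy [19]. In a tangent frame we have

$$\nabla_iA_j=\beta_{ij},\qquad-\nabla^2A=(d-1)A,\qquad\nabla_i\omega_j-\nabla_j\omega_i=[\omega_i,\omega_j].$$

Integration by parts gives $(d-1)\langle A,\omega\rangle=\int(\beta_{ij},\nabla_i\omega_j)=\frac12\int b(\omega)$, where $\omega$ is regarded as a tangent vector in $\mathbb R^{d+1}$. Thus

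$$\|{}^gA\|^2-\|A\|^2=\int_{S^d}\Big(|\omega|^2+\frac{b(\omega)}{d-1}\Big). \tag{16}$$

Comparing with eq. (15), we find that *for the modes (14) and for every gauge group,*

$$\frac{d-1}{d}\,\Omega\subset\Lambda. \tag{17}$$

There is a ray on which all three regions can be found exactly. Take $G={\rm SU}(2)$, realised as the unit quaternions, with $e_a=i,j,k$ and $[X,Y]=2X\times Y$. Write $x=(y,z)\in\mathbb H\times\mathbb R^{d-3}$ and

$$A(u)=-\frac u2\,{\rm Im}(dy\,\bar y),\qquad u\ge0. \tag{18}$$

For $d=3$ this is the tunnelling path, with the sphaleron at $u=1$.

We start with $\Omega$. Here $\beta_{0a}=-\frac u2e_a$ and $\beta_{ab}=-\frac u2e_a\times e_b$. Let $m$ be the symmetric part of the matrix $Y_a\cdot e_b$, and let $w=\sum_aY_a\times e_a$. Then $|Y|^2\ge|Y_0|^2+|m|^2+\frac12|w|^2$, and

$$-b(Y)=u\big[({\rm tr}\,m)^2-|m|^2+2Y_0\cdot w+\tfrac12|w|^2\big]\le2u\,|Y|^2 .$$

We used $({\rm tr}\,m)^2\le3|m|^2$ and $2Y_0\cdot w\le2|Y_0|^2+\frac12|w|^2$. Equality holds for $Y_a=e_a$ with all other components zero. By eq. (15) the horizon lies at $u=d/2$.

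By eq. (7), $\tilde\Lambda$ then extends at least to $u=d/3$. It extends no further, because $FP_f(A)\,y=(d-3u)\,y$.

By eq. (17), $\Lambda$ extends at least to $u=(d-1)/2$. To see that it ends there, take $g=y/|y|$. The average of $|y|^{-2}$ over $S^d$ is $(d-1)/2$, so eq. (2) becomes

$$\int_{S^d}\Big(\frac3{|y|^2}-3u\Big)=3\,{\rm vol}(S^d)\Big(\frac{d-1}2-u\Big).$$

For $d>3$ this $g$ is singular at $y=0$, but it is a $W^{1,2}$ limit of smooth maps. Indeed, compose it with a degree zero map of $S^3$ that is the identity outside a cap of radius $\delta$ and has gradient $O(1/\delta)$. This costs $O(\delta)$ in energy. The singularity can then be filled in on $|y|<r$, at a cost $O(r^2)$ for fixed $\delta$, and the resulting Lipschitz map can be smoothed.

*The three boundaries therefore lie at*

$$u_{\tilde\Lambda}=\frac d3,\qquad u_\Lambda=\frac{d-1}2,\qquad u_\Omega=\frac d2 . \tag{19}$$

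For $d=3$ these are the known values $1,1,\frac32$. The sphaleron thus realises the smallest ratio $u_\Lambda/u_\Omega$ that is possible for any SU(2) field on any manifold. For $d=4$, relevant to the Landau gauge, they are $\frac43,\frac32,2$, and all three differ. As $d\to\infty$ the ratio $u_\Lambda/u_{\tilde\Lambda}$ tends to $3/2$. So the bound $\Lambda\subset\frac32\tilde\Lambda$ contained in eq. (7) cannot be improved either.

The values of $u_\Lambda$ and $u_\Omega$ hold for every $G$, if SU(2) is embedded along a long root. The adjoint representation then splits into one triplet, doublets and singlets. On a doublet $FP(A)$ acts as $FP_f(A/2)$, which is non-negative for $u\le2d/3$, so the horizon stays at $u=d/2$. Eq. (17) and the same $g$ then fix $u_\Lambda$. In particular, eq. (17) is sharp for every $G$, and the sphaleron on $S^3$ lies on the boundary of the fundamental domain for every $G$.

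## GAUGE FIELDS ON AN ARBITRARY MANIFOLD

Except for SU(2), the example (13) lives in more than three dimensions. One might hope for a better constant in three or four dimensions, or on a given topological space. We show that there is none. *Let $G$ be simply connected, let $M$ be any closed connected manifold with $d\ge3$, and let $s>\lambda$. Then $M$ carries a smooth metric and a field $A\in\Omega$ with $sA\notin\Lambda$.* We first replace the group manifold by a finite network, and then build this network inside $M$.

Normalise the inner product so that $|[X,Y]|\le|X||Y|$. The network is a finite directed graph, with a point $p_k\in G$ at each vertex. Each edge $e=(k,l)$ carries a number $c_e\ge0$ and two elements $j_e,v_e\in\mathfrak g$, with $\exp(v_e)p_k=p_l$. We require that $j$ be conserved at each vertex, and that

$$\sum_e\big[c_e|\xi_l-\xi_k|^2+(j_e,[\xi_k,\xi_l])\big]\ge0\quad\text{for all }\xi_k\in\mathfrak g, \tag{20}$$

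$$\sum_e\big[(c_e+|j_e|)|v_e|^2+2s(j_e,v_e)\big]<0. \tag{21}$$

To construct it, let $K_\tau$ be the kernel of $\exp(\tau\partial^2)$ on $G$, with normalised Haar measure. Define

$$c(x,y)=\frac{K_\tau(yx^{-1})}{2\tau},\qquad j(x,y)=\frac1{2\lambda}\sum_ae_a\,(\partial_aK_\tau)(yx^{-1}).$$

The integral of $j$ over either argument vanishes. For $X\in L^2(G,\mathfrak g)$ put $X_\tau=\exp(\tau\partial^2/2)X$. Since $(1-e^{-\tau C})/\tau\ge Ce^{-\tau C}$ for each eigenvalue $C$ of $-\partial^2$,

$$\iint c\,|X(y)-X(x)|^2\ge\|dX_\tau\|^2 .$$

An integration by parts in $y$ gives

$$\iint(j,[X(x),X(y)])=\langle A_*,[X_\tau,dX_\tau]\rangle .$$

By eq. (13) the sum of these two double integrals is non-negative.

Let $v(x,y)$ be a shortest logarithm of $yx^{-1}$. It is bounded, and continuous outside a closed null set. We use the standard short-time expansion of $K_\tau$ and the Gaussian bounds on $K_\tau$ and its gradient [20]. As $\tau\to0$, they give

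$$\iint c\,|v|^2\to\dim G,\qquad\iint(j,v)\to-\frac{\dim G}{2\lambda},\qquad\iint|j|\,|v|^2=O(\sqrt\tau).$$

The second limit follows by partial integration near $v=0$, the remaining region being exponentially small. Hence $\iint[(c+|j|)|v|^2+2s(j,v)]$ tends to $(1-s/\lambda)\dim G<0$. Fix $\tau$ so that it is negative.

Now divide $G$ into small cells $Q_k\ni p_k$. For $e=(k,l)$ with $k\ne l$, let $c_e$ and $j_e$ be the integrals of $c$ and $j$ over $Q_k\times Q_l$, and let $v_e=v(p_k,p_l)$. Then $j$ is conserved. Eq. (20) is the inequality just proved, applied to a step function. Eq. (21) holds for small enough cells, by dominated convergence.

We turn to $M$. The metric $h$ and the field $A$ enter eqs. (2) and (3) only through the densities

$$\sigma^{ij}=\sqrt h\,h^{ij},\qquad J^i=\sqrt h\,h^{ij}A_j .$$

Transversality means $\partial_iJ^i=0$. For $d\ge3$ every smooth positive definite $\sigma$ comes from a metric, so we may prescribe $\sigma$ and $J$ freely.

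Choose disjoint closed balls $B_k\subset M$, one for each vertex. For each edge $e=(k,l)$ choose a tube $[0,1]\times D^{d-1}$, with coordinates $(t,z)$, running from $\partial B_k$ to $\partial B_l$ outside the balls. As $d\ge3$, the tubes can be taken disjoint. Fix a smooth function $f(z)\ge0$ of compact support in the open disc, with $\int f\,dz=1$.

On each tube set $J=j_ef(z)\partial_t$. Continue this a short way into the balls and cut it off smoothly. The resulting divergence has compact support inside the balls, and its integral over each ball vanishes because $j$ is conserved. It is therefore the divergence of a field of compact support in the balls, which we subtract. This gives a smooth $J$ with $\partial_iJ^i=0$.

For the kinetic term we first take a degenerate tensor $\sigma_0$, defined by

$$\|dX\|_0^2=\kappa D^2+\sum_e(c_e+|j_e|+\eta)\,T_e^2,\qquad D^2=\sum_k\int_{B_k}|\nabla X|^2,\qquad T_e^2=\int f\,|\partial_tX|^2\,dt\,dz .$$

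Here $D$ is computed in a fixed auxiliary metric, and $\eta,\kappa>0$. Put $T^2=\sum_eT_e^2$. We claim that for any $\eta$ and large enough $\kappa$,

$$\|dX\|_0^2+\int(J^i,[X,\partial_iX])\ge0\qquad\text{for all }X. \tag{22}$$

Let $\xi_k$ be the average of $X$ over $B_k$. Let $X_0(z)$ and $X_1(z)$ be the values of $X$ at the two ends of a tube. The constants implied below do not depend on $X$ or $\kappa$.

On a ball, write $[X,\partial_iX]=[X-\xi_k,\partial_iX]+\partial_i[\xi_k,X]$. The first term contributes $O(D^2)$ by the Poincaré inequality. The second contributes a flux through the ends of the tubes.

On a tube,

$$\int_0^1[X,\partial_tX]\,dt=[X_0,X_1]+\int_0^1[X-X_0,\partial_tX]\,dt ,$$

and the last term contributes at least $-|j_e|T_e^2$.

What remains for each edge is the pairing of $j_e$ with the $f$-average of

$$[\xi_k,X_0]+[X_0,X_1]+[X_1,\xi_l]=[\xi_k,\xi_l]+[X_1-\xi_k,\ \xi_l-X_0].$$

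In $L^2(f\,dz)$, the differences $X_0-\xi_k$ and $X_1-\xi_l$ are $O(D)$ by the trace inequality, and $X_1-X_0$ has norm at most $T_e$. Both entries of the last commutator thus equal $X_1-X_0$ up to $O(D)$, so it contributes $O(DT+D^2)$. For the same reason $|\xi_l-\xi_k|^2\le T_e^2+O(DT+D^2)$.

Using eq. (20), the left side of eq. (22) is at least $\eta T^2+\kappa D^2-C(DT+D^2)$ for some constant $C$. This is non-negative once $\kappa\ge C+C^2/4\eta$, which proves the claim.

Next define $g=p_k$ on $B_k$ and $g=\exp(tv_e)p_k$ on the tubes. The union of the balls and tubes has the homotopy type of a graph, and $G$ is simply connected. So this map is null-homotopic and extends to a Lipschitz map on $M$. It is constant on the balls, so $\kappa$ drops out:

$$\|\omega\|_0^2+2s\int(J^i,\omega_i)=\sum_e\big[(c_e+|j_e|+\eta)|v_e|^2+2s(j_e,v_e)\big]. \tag{23}$$

By eq. (21) this is negative for small $\eta$. Fix first $\eta$ and then $\kappa$.

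Finally, approximate $\sigma_0$ from above, boundedly and almost everywhere, by smooth positive definite tensors $\sigma$. Eq. (22) persists because $\sigma\ge\sigma_0$, so $A\in\Omega$. Eq. (23) stays negative by dominated convergence, also after $g$ is smoothed, so $sA\notin\Lambda$. This completes the construction.

For SU(2) in three dimensions we can also say where the limiting value is reached. *Suppose that $A\in\Omega$, and that a non-constant smooth $g$ preserves the norm of $\frac23A$. Then $g$ is a diffeomorphism from $M$ onto $S^3$.*

To see this, apply eqs. (5) and (6) with $\psi=g$, regarded as a quaternion. They show that $\phi$ lies in the kernel of the non-negative operator $FP(A)$. Its components are ${\rm Im}(gq)$, with $q$ any constant quaternion. At a given point write $gq=q_0+\vec q$, which is arbitrary. Put $\delta=\partial_i\omega_i$ and $S^{ab}=\omega_i^aA_i^b$. The zero-mode equation reads

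$$-q_0\,(\delta+2A_i\times\omega_i)+\big(|\omega|^2+2\,{\rm tr}\,S-2S\big)\vec q-\delta\times\vec q=0 .$$

The coefficient of $q_0$ gives $\delta=-2A_i\times\omega_i$. The antisymmetric part of the matrix acting on $\vec q$ gives $\delta=-A_i\times\omega_i$. So both sides vanish and $S$ is symmetric. The remaining equation then gives $S^{ab}=-\frac14|\omega|^2\delta^{ab}$.

Wherever $\omega\ne0$, the map $g$ is thus a local diffeomorphism, and $A^b=-\frac14|\omega|^2V_b$ with $V_b$ the frame dual to $\omega$. The $V_b$ preserve the pulled-back Haar measure $|\det\omega|\,d{\rm vol}$. Transversality of $A$ therefore says that $|\omega|^2/|\det\omega|$ is locally constant.

Since $|\det\omega|\le|\omega|^3$, it follows that $|\omega|$ is bounded away from zero on each component of the set $\omega\ne0$. Such a component is both open and closed, so it is all of $M$. Hence $g$ is a covering of $S^3$, and therefore a diffeomorphism.

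## DISCUSSION

Along every ray in field space, the boundary of the fundamental domain lies between the fraction $\lambda$ of the distance to the Gribov horizon and the horizon itself. For SU(2), the two-thirds found along the tunnelling path on the three-sphere is the worst case over all fields and all geometries. No restriction to low-lying modes is involved, and the constant does not deteriorate as the volume grows.

This gives a linear test for when the boundary identifications of ref. [6] can matter. An SU(2) field with $FP(A)\ge\frac13(-\partial^2)$ is an absolute minimum, and a wave functional supported where $\rho<2/3$ does not meet any identification. For SU(3) the corresponding numbers are $7/16$ and $9/16$. Eq. (10) bounds how much the norm of the gauge field can depend on the copy chosen inside the horizon. It separates SU($N$) and Sp($n$) from the other groups, for which eq. (13) provides a copy of the vacuum in $\Omega$.

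Some questions remain. We have not located the curved parts of $\partial\Lambda$ in the $(u,v)$ plane of refs. [6,7,8]. For a prescribed metric the best constant may also exceed $\lambda$. On the round three-sphere it is $2/3$ for SU(2), and for other groups it lies between $\lambda$ and $2/3$, with the upper value holding for the lowest modes. On the flat three-torus with periodic gauge transformations we have the lower bound $\lambda$, but the optimal value is open.
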